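# The sharp rate of tangential touch in fully nonlinear obstacle-type problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $F(D^2u)=\chi_\Omega$ in a half-ball, with $\nabla u=0$ outside $\Omega$ and $u=0$ on the flat boundary. In every dimension, and with no sign condition on $u$, we prove that near a contact point the free boundary lies in $\{x_n\le C|x|/\log(1/|x|)\}$. The operator need only be uniformly elliptic. The rate is optimal for every such operator. For convex or concave $C^1$ operators the optimal asymptotic constant is $\pi$, after a linear normalization. For the no-sign obstacle problem we also prove that the free boundary is a $C^1$ graph whose gradient has the optimal modulus $1/\log(1/r)$.

## 1. Introduction

Let $n\ge2$. Write $x=(x',x_n)$, $B_r^+=B_r\cap\{x_n>0\}$ and $B_r'=B_r\cap\{x_n=0\}$, and let $\nabla'$ be the gradient in $x'$. Let $\mathcal P^\pm$ be the Pucci operators with constants $0<\lambda\le\Lambda$. Our standing assumption is
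$$F(0)=0,\qquad \mathcal P^-(X-Y)\le F(X)-F(Y)\le\mathcal P^+(X-Y).\tag{1.1}$$
Put $E=e_n\otimes e_n$, define $\kappa\in[1/\Lambda,1/\lambda]$ by $F(\kappa E)=1$, and set
$$\omega(r)=\frac1{\log(1/r)}.$$

A *solution* in $B_R^+$ is a bounded function $u\in C(B_R^+\cup B_R')$ that vanishes on $B_R'$ and satisfies, in the viscosity sense,
$$0\le F(D^2u)\le1\ \text{ in }B_R^+,\qquad F(D^2u)=1\ \text{ in }\{\nabla u\ne0\}.\tag{1.2}$$
The first condition implies $u\in C^1$. Let $Z=Z(u)=\{x\in B_R^+:\nabla u(x)=0\}$. The origin is a *contact point* if it lies in the closures of both $Z$ and $B_R^+\setminus Z$.

An open set $\Omega\subset B_R^+$ is *admissible* if it contains $B_R^+\setminus Z$ and $F(D^2u)=1$ in $\Omega$. Its free boundary $\Gamma=\partial\Omega\cap B_R^+$ is contained in $Z$. Since $Z$ has no interior points in $\Omega$, the set $\Gamma$ also lies in the closure of $\{\nabla u\neq0\}$. So the origin is a contact point whenever $0\in\overline\Gamma$.

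This covers the $W^{2,n}$ solutions of $F(D^2u)=\chi_\Omega$ in both standard problems:

- the *no-sign obstacle problem*, $\Omega=\{u\ne0\}\cup\{\nabla u\neq0\}$, which is the setting of the main theorem of [IM];
- the *superconductivity problem*, $\Omega=\{\nabla u\ne0\}$.

### Previous results

Tangential touch means that $\Gamma\subset\{x_n\le\sigma(|x|)|x|\}$ near the origin, for some modulus of continuity $\sigma$.

For the Laplacian it is due to Apushkinskaya and Uraltseva [AU], Shahgholian and Uraltseva [SU] (no-sign problem), and Matevosyan [M] (superconductivity). In the no-sign problem the free boundary is then $C^1$, but in general not $C^{1,\mathrm{Dini}}$; see [SU] and [PSU, Chapter 8].

For nonlinear $F$, after partial results in [MM], the following is known.

- Indrei and Minne [IM] proved tangential touch in the no-sign problem for $n=2$ and convex or concave $F\in C^1$.
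- Indrei [I1] proved it in all dimensions for convex $F\in C^1$, with a uniform but unspecified modulus. He also proved that $\Gamma$ is $C^1$ if $u\ge0$, or under a thickness hypothesis.
- For the superconductivity problem with convex $F\in C^1$, Indrei obtained tangential touch for $n=2$ in [I2] and for all $n$ in [I3]. The latter paper also gives $C^1$ regularity if $u\geq0$ or $n=2$.
- Without convexity, Araújo, Minne and Pimentel [AMP] proved $C^{1,1}$ estimates for $u$ near the fixed boundary when $F\in C^1$.

### New results

**Theorem 1 (logarithmic touch).** *Assume only (1.1). Let $u$ be a solution in $B_1^+$ with $|u|\le N$, and let $0$ be a contact point. There is $C=C(n,\lambda,\Lambda,N)$ such that*
$$Z\cap B_{1/2}\subset\{x_n\le C|x|\,\omega(|x|)\},\tag{1.3}$$
*and, in $B_{1/2}^+$,*
$$|\nabla'u|\le Cx_n\,\omega(|x|),\qquad \Big|u-\frac\kappa2x_n^2\Big|\le Cx_n|x|\,\omega(|x|).\tag{1.4}$$

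**Theorem 2 (the constant).** *Suppose in addition, as in [IM], that $F$ is $C^1$ and convex or concave. Let $a=(a_{ij})=DF(\kappa E)$. Then*
$$\limsup_{Z\ni x\to0}\ \frac{x_n\log(1/|x|)}{\sqrt{a_{nn}\;x\cdot a^{-1}x}}\le\pi .$$
*For the Laplacian the denominator is $|x|$.*

**Theorem 3 (regularity).** *Assume only (1.1). Let $u$ be a solution in $B_1^+$ with $|u|\le N$, and let $\Omega$ be admissible with $0\in\overline\Gamma$. Suppose that $u\ge0$ on $B_1^+\setminus\Omega$, which is automatic in the no-sign problem. Then there are $r_0,C>0$, depending only on $n,\lambda,\Lambda,N$, and a nonnegative $g\in C^1(B'_{r_0})$ such that $\Omega=\{x_n>g(x')\}$ in $B'_{r_0}\times(0,r_0)$ and*
$$|\nabla g(x')-\nabla g(y')|\le C\,\omega(|x'-y'|).$$

**Theorem 4 (optimality).**

*(a) For the Laplacian there is a nonnegative $C^{1,1}$ solution near the origin whose free boundary is $\{x_1=-\frac1\pi x_n\log(1/x_n)\}$. It gives equality in Theorem 2.*

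*(b) For every $n\ge2$ and every $F$ satisfying (1.1), there is a nonnegative solution as in Theorem 3 with $g(-te_1)\ge c\,t\,\omega(t)$ for some $c>0$ and all small $t>0$.*

These theorems go beyond the earlier work in three ways.

1. They identify the optimal modulus and constant. To my knowledge these upper bounds are new even for the Laplacian.
2. Theorems 1 and 3 need neither convexity nor differentiability of $F$.
3. Theorem 3 removes the sign and thickness hypotheses of [I1] in all dimensions.

Theorems 1 and 2 apply to all solutions of the superconductivity problem. Theorem 3 does not cover those that are negative somewhere on $Z$.

### Method

Following [IM], we study
$$M(r)=\sup_{B_r^+}\frac{|\nabla'u|}{x_n}.$$
The main step is the inequality $M(r)\le M(4r)-cM(4r)^2$. If $M$ hardly decreases from one scale to the next, we show that $Z$ contains, after rescaling, a horizontal disc of fixed radius at height comparable to $M$. The tangential derivatives vanish on this disc, and that forces a decrease of order $M^2$.

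The disc comes from a directional monotonicity argument of Caffarelli's type (see [PSU], [I1]), and from propagating the interior of $Z$, an idea used in [IM] and [I1]. The usual argument needs convexity to make $u$ a strict subsolution of the linearized equation. We use $x_n\partial_nu+A|\nabla'u|^2$ instead, which is a strict subsolution for every $F$. The term $|\nabla'u|^2$ is familiar from boundary second derivative estimates, and our viscosity proof is in the spirit of the weak Bernstein method [B].

## 2. Preliminaries

A constant is *universal* if it depends only on $n,\lambda,\Lambda$. A vector is *tangential* if it is orthogonal to $e_n$.

We call $v$ a *subsolution* if $\mathcal P^+(D^2v)\ge0$ and a *supersolution* if $\mathcal P^-(D^2v)\le0$, in the viscosity sense. Every solution of (1.2) is a subsolution. A continuous $v\ge0$ that is a subsolution in $\{v>0\}$ is a subsolution.

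We use stability of viscosity solutions, the Harnack and weak Harnack inequalities, the local and strong maximum principles, and Hopf's lemma; see [CC]. We also use four standard facts.

**(S1)** If $-1\le F(D^2u)\le1$, then $u$ satisfies universal $C^{1,\alpha}$ estimates in the interior, and up to a flat boundary portion on which $u=0$ ([CC, Chapters 5 and 8], [SS]). The two inequalities suffice for the usual perturbation proof: on a ball or half-ball of radius $r$, they put $u$ within $Cr^2$ of the solution of $F=0$ with the same boundary values.

**(S2)** If $F(D^2v)\ge s$ and $F(D^2w)\le t$ for constants $s,t$, then $\mathcal P^+(D^2(v-w))\ge s-t$ ([CC, Chapter 5], [CIL]). Hence directional derivatives of a solution of $F(D^2u)=1$ are both sub- and supersolutions.

**(S3)** If $v\le H$ is a subsolution in $B_r^+$, with $H\geq0$ and $v\le0$ on $B_r'$, then $v\le C_\theta Hx_n/r$ in $B_{\theta r}^+$ for each $\theta<1$. This is the exterior ball barrier.

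**(S4)** If $\psi\ge0$ is a supersolution in $B_4^+$ and $|\{\psi\ge tx_n\}\cap B_3^+|\ge\eta>0$, then $\psi\ge c(\eta)\,tx_n$ in $B_1^+$. This is the weak Harnack inequality followed by Hopf's barrier.

By (S2), if $u$ is a solution and $e$ is tangential, then $(\partial_eu)^+$ is a subsolution in the whole half-ball. It vanishes on the flat boundary.

**Lemma 2.1.** *Let $v$ be continuous on $\overline{B_s'}\times[t_0,t_0+s]$. Suppose $\mathcal P^-(D^2v)\le f$ and $\mathcal P^+(D^2v)\ge-f$ inside, for a constant $f\ge0$, and $|v(x',t)-v(0,t)|\le\sigma$. If $l$ is the affine function agreeing with $v(0,\cdot)$ at $t_0$ and $t_0+s$, then $|v(0,t)-l(t)|\le C(\sigma+fs^2)$.*

*Proof.* We may assume $\sigma>0$. Consider
$$v-l(x_n)-2\sigma|x'|^2/s^2-b(x_n-t_0)(t_0+s-x_n),\qquad b=C(\sigma/s^2+f).$$
For large universal $C$ it has no interior maximum. On the lateral boundary it is smaller than on the axis at the same height. So its maximum is attained on the top or bottom, where it is at most $\sigma$. Now repeat the argument for $-v$. ∎

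Write $q(x')=\partial_nu(x',0)$.

**Lemma 2.2.** *If $u$ is a solution in $B_1^+$ with $|u|\le N$, then in $B_{1/2}^+$, with $L=C(1+N)$,*
$$|\nabla'u|\le Lx_n,\qquad|\partial_nu-q(x')|\le Lx_n,\qquad \operatorname{Lip}q\le L.\tag{2.1}$$

*Proof.* The first bound holds in $B_{3/4}^+$, by (S1) and by (S3) applied to $(\partial_eu)^+$. It implies the third.

Fix $|y'|<1/2$ and $t\le1/16$. Lemma 2.1 gives $|u(y',2t)-2u(y',t)|\le C(1+N)t^2$. Dividing by $2t$ and summing over dyadic scales, we get
$$|u(y',s)-q(y')s|\le C(1+N)s^2\qquad(s\le1/8).$$
Hence $|u-q(y')x_n|\le C(1+N)t^2$ in $B_{t/2}((y',t))$, and the interior gradient estimate gives the second bound at $(y',t)$. For $x_n>1/16$ it follows directly from (S1). ∎

The rescaling $u_r(x)=u(rx)/r^2$ preserves (1.2) and (2.1). If $0\in\overline Z$, then $q(0)=0$ and $|\nabla u|\le3L|x|$.

**Lemma 2.3 (nondegeneracy).** *Let $c_1=1/(4n\Lambda)$ and let $u$ be a solution in $B_R^+$. Suppose $x^0\in B_R^+\setminus Z$ and $\overline{B_r(x^0)}\subset B_R$. If either $r<x_n^0$ or $u(x^0)\ge0$, then*
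$$\sup_{B_r(x^0)\cap\{x_n>0\}}u\ge u(x^0)+c_1r^2.$$
*If $0$ is a contact point, then $\sup_{B_r^+}u\ge c_1r^2$ for $r<R$.*

*Proof.* The maximum of $u-c_1|x-x^0|^2$ on $\overline{B_r(x^0)}\cap\{x_n\ge0\}$ exceeds $u(x^0)$. So it is attained neither at $x^0$ nor on $\{x_n=0\}$. At any other interior maximum point $\nabla u\neq0$, which gives the contradiction $1\le F(2c_1I)\le1/2$. The maximum is therefore attained on the sphere.

Now let $0$ be a contact point. If $u\le0$ in some $B_\rho^+$, then Hopf's lemma and $\nabla u(0)=0$ give $u\equiv0$ there, which is excluded. So $u>0$ at points arbitrarily close to $0$. On the vertical segment below such a point there is a point with $u>0$ and $\partial_nu>0$. Apply the first part at these points. ∎

**Lemma 2.4.** *Let $u$ be a solution in $B_R^+$ and let $U\subset B_R^+$ be open.*

*(a) If $U\cap\operatorname{int}Z=\emptyset$, then $F(D^2u)=1$ in $U$.*

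*(b) Let $V$ be a smooth vector field with $V\cdot\nabla u\le0$ in $U$. A forward integral curve of $V$ in $U$ that starts in $\operatorname{int}Z$ stays in $\operatorname{int}Z$.*

*Proof.* (a) Suppose a quadratic polynomial $\varphi$ with $F(D^2\varphi)<1$ touches $u$ from above at $x^0\in U$. After adding $\varepsilon|x-x^0|^2$, we may assume that the touching is strict and that $D^2\varphi$ is invertible. By (1.2), $\nabla\varphi(x^0)=\nabla u(x^0)=0$.

For $y$ near $x^0$, the function $u(x)-\varphi(x)+\nabla\varphi(y)\cdot x$ has a local maximum at some point $x_y$ near $x^0$. Again (1.2) forces $\nabla u(x_y)=0$. Hence $\nabla\varphi(x_y)=\nabla\varphi(y)$, so $y=x_y\in Z$. Thus $x^0\in\operatorname{int}Z$, a contradiction.

(b) Fix a compact piece of the curve. Take a small ball around its initial point on which $u$ equals a constant $c$. The flow of this ball sweeps out a connected open subset of $U$ on which $u\le c$. By the strong maximum principle, $u\equiv c$ on this set. ∎

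**Lemma 2.5.** *Let $u_j$ be solutions in $B_{R_j}^+$, $R_j\to\infty$, for operators $F_j$ satisfying (1.1), with $\kappa_j\to\kappa$. Suppose that on bounded sets $\nabla u_j$ is uniformly bounded and $\nabla'u_j\to0$ uniformly. Then a subsequence converges in $C^1$ on bounded sets to a function $h(x_n)$ with $h(0)=0$, $0\le h''\le\kappa$, and $h''=\kappa$ where $h'\ne0$.*

*Proof.* Pass to a subsequence with $F_j\to F$ locally uniformly. Then use (S1), stability, and the strict monotonicity of $t\mapsto F(tE)$. ∎

## 3. Directional monotonicity without convexity

**Lemma 3.1.** *There are universal $A,c_0>0$ with the following property. If $F(D^2u)=1$ in an open set, then for every $\xi\in\mathbb R^n$ the function*
$$w=x_n\partial_nu+A|\nabla'u|^2+\xi\cdot\nabla u\tag{3.1}$$
*satisfies $\mathcal P^+(D^2w)\ge c_0$ there, in the viscosity sense.*

*Proof.* The statement is local, so assume $|\nabla u|\le G$. For small $t>0$ define
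$$u^t(x)=\max_p\Big\{u(x+tx_ne_n+t\xi+tp)-\frac{t|p|^2}{4A}\Big\},$$
where $p$ ranges over tangential vectors with $|p|\le4AG+1$. Comparison with $p=0$ shows that maximizers satisfy $|p|\le4AG$. Since $u\in C^1$, we have $(u^t-u)/t\to w$ locally uniformly. By (S2) and stability, it suffices to show that $F(D^2u^t)\ge1+c_0t$ for small $t$.

Let $\varphi$ touch $u^t$ from above at $x^0$. Let $p^0$ be a maximizer there, and let $y^0$ be the corresponding argument of $u$. Put
$$X=D^2\varphi(x^0),\qquad\sigma=F(X)-1,\qquad\Pi=I-E,\qquad\nu=|\Pi X|,$$
with the Frobenius norm. For $b>0$ to be chosen, let $J=b\,\Pi X/\nu$, or $J=0$ if $\nu=0$. Let $S=(I+tE)^{-1}-tJ$.

Since $EJ=0$, the range of $J$ is tangential and $(I+tE)S+tJ=I$. So for small $\eta\in\mathbb R^n$,
$$u(y^0+\eta)\le\varphi(x^0+S\eta)+\frac t{4A}|p^0+J\eta|^2,$$
with equality at $\eta=0$. Therefore $F(Y)\ge1$, where
$$Y=S^TXS+\frac t{2A}J^TJ=X-t(EX+XE)-t(J^TX+XJ)+\frac t{2A}J^TJ+O_b(t^2|X|).$$
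The matrix $J^TX+XJ$ is nonnegative with trace $2b\nu$, because it equals $2bX\Pi X/\nu$ when $\nu>0$. Also $\operatorname{tr}J^TJ\le b^2$.

Next, $|X-X_{nn}E|\le2\nu$, and
$$\lambda|X_{nn}-\kappa|\le|F(X_{nn}E)-1|\le|\sigma|+C\nu.$$
Hence $|X-\kappa E|\le C(|\sigma|+\nu)$, and for a universal $C_1$,
$$\mathcal P^+(-EX-XE)\le-2\lambda\kappa+C_1(|\sigma|+\nu).$$
From $1\le F(X)+\mathcal P^+(Y-X)$ we obtain
$$0\le\sigma+t\Big[-2\lambda\kappa+C_1(|\sigma|+\nu)-2\lambda b\nu+\frac{\Lambda b^2}{2A}+C_b\,t\,(1+|\sigma|+\nu)\Big].$$
Set $c_0=\lambda/(2\Lambda)\le\lambda\kappa/2$. Choose $b$ with $2\lambda b=C_1+1$, and then $A$ with $\Lambda b^2/(2A)\le c_0$. For $t$ below a universal threshold, the inequality gives
$$0\le\sigma+t\big[-\lambda\kappa+(C_1+1)|\sigma|\big]\le\sigma+|\sigma|-t\lambda\kappa .$$
Thus $\sigma\ge c_0t$. ∎

**Lemma 3.2.** *Let $u$ be a solution in $B_R^+$ and let $w$ be given by (3.1). Let $U\subset B_R$ be open, write $U^+=U\cap\{x_n>0\}$, and assume $\xi_nq\le0$ on $U\cap\{x_n=0\}$. Put $c_2=c_0/(4n\Lambda)$.*

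*(a) If $x^0\in U^+$, $\overline{B_r(x^0)}\subset U$, and $w\le c_2r^2$ in $B_r(x^0)\cap U^+$, then $w(x^0)\le0$.*

*(b) Let $U'\Subset U$ and $H>0$. There is $\eta>0$ such that, if $w\le H$ in $U^+$ and $|\{w>0\}\cap U^+|\le\eta$, then $w\le0$ in $U'\cap U^+$. The number $\eta$ depends only on $n,\lambda,\Lambda,H$ and $\operatorname{dist}(U',\partial U)$. In particular it does not depend on $\xi$.*

*Proof.* We have $w=0$ on $Z$, and $w=\xi_nq\le0$ on $U\cap\{x_n=0\}$. So $w^+$, extended by zero, is continuous in $U$. By Lemma 3.1 it satisfies $\mathcal P^+(D^2w^+)\ge c_0$ where it is positive.

If (a) failed, $w^+-c_2|x-x^0|^2$ would have a positive interior maximum in $B_r(x^0)$. This gives $c_0\le2n\Lambda c_2=c_0/2$, which is false.

For (b), let $r=\operatorname{dist}(U',\partial U)/3$ and $x^0\in U'\cap U^+$. The local maximum principle gives $w^+\le CH\eta r^{-n}$ in $B_r(x^0)$. For small $\eta$, part (a) applies. ∎

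## 4. Proof of Theorem 1

We consider sequences with the following properties.

**(H)** Each $u_j$ is a solution in $B_4^+$ for an operator $F_j$ satisfying (1.1). It satisfies (2.1) in $B_4^+$ with a fixed $L$, and $0\in\overline{Z(u_j)}$. Moreover $|\nabla'u_j|\le M_jx_n$ in $B_4^+$, where $0<M_j\le L$.

For such a sequence, the functions
$$\psi_j=\frac{M_jx_n-(\partial_1u_j)^+}{M_j^2}$$
are nonnegative supersolutions in $B_4^+$.

**Lemma 4.1 (a disc of critical points).** *Assume (H), and suppose $\partial_1u_j/(M_jx_n)\to1$ in measure in $B_3^+$. Let $k\ge\sup_jM_j$ satisfy*
$$|\{\partial_nu_j>q_j^++kx_n\}\cap B_3^+|\to0;$$
*the choice $k=L$ is always allowed. Let $|y'|<1$, $y_1<0$ and $0<\beta<|y_1|/k$.*

*Then there is $s\in(0,1/10)$ such that, for large $j$, the set $Z(u_j)$ contains a disc $B_s'(y')\times\{h_j\}$ with*
$$\beta M_j\le h_j\le\tfrac65M_j/k+o(1).$$
*Moreover,*
$$\psi_j\ge\beta\Big(1-C\,\frac{x_n-h_j}s\Big)\quad\text{in }(y',h_j)+B^+_{s/2}.\tag{4.1}$$

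*Proof.* Since $|\nabla'u_j|\le M_jx_n$, we have $\nabla'u_j/(M_jx_n)\to e_1$ in measure. So there are $\varepsilon_j\to0$ and sets $G_j\subset B_3^+$, with $|B_3^+\setminus G_j|\to0$, on which
$$|\nabla'u_j-M_jx_ne_1|\le\varepsilon_jM_jx_n,\qquad\partial_nu_j\le q_j^++kx_n.$$
Let $W_j=x_n\partial_nu_j+A|\nabla'u_j|^2$. By (2.1) and $q_j(0)=0$, we have $|W_j|\le C_2x_n$ with $C_2$ independent of $j$.

Fix $\gamma\in(\beta,|y_1|/k)$, and $\tau\in(0,1)$ with $(1-\tau)\gamma\ge\beta$. Then fix $\delta\in(0,1/10)$ with
$$|y_1|\ge k\gamma+3\delta,\qquad\tau|y_1|\ge4\delta.$$
Put $K=\max(C_2/\delta,10L)$ and $\mu_j=M_j/K\le1/10$. Below, $j$ is large, uniformly in the vector $e$.

*Step 1: a first monotonicity.* Let $e$ be tangential, with $|e|\le2$ and $e\cdot e_1\ge2\delta$. The function $W_j-\mu_j^{-1}\partial_eu_j$ has the form (3.1) with $\xi_n=0$, and it is bounded uniformly in $j$ and $e$. On $G_j$ it is at most $(C_2-K\delta)x_n\le0$. Lemma 3.2(b) gives
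$$\partial_eu_j\ge\mu_jx_n\partial_nu_j\quad\text{in }B_{5/2}^+.\tag{4.2}$$
So, for small $\epsilon>0$, $u_j$ is nonincreasing along $t\mapsto(-te,\epsilon\exp(\mu_jt))$, $0\le t\le1$. Compare the endpoints, divide by $\epsilon$, and let $\epsilon\to0$. This gives $\exp(\mu_j)q_j(-e)\le q_j(0)=0$. Thus
$$q_j\le0\quad\text{on }\{|x'|\le2,\ x_1\le-2\delta\}.\tag{4.3}$$

*Step 2: tilting the direction.* Let $e$ be tangential with $|e+y'|\le\delta$, so that $e\cdot e_1\ge k\gamma+2\delta$. By (4.3), Lemma 3.2 applies in $U=B_2\cap\{x_1<-2\delta\}$ to the uniformly bounded function
$$W_j+K\gamma\,\partial_nu_j-\mu_j^{-1}\partial_eu_j.$$
On $G_j\cap U$ this function is at most $\big(C_2+K\gamma k-K(k\gamma+\delta)\big)x_n\le0$. Hence
$$\partial_eu_j\ge(\gamma M_j+\mu_jx_n)\,\partial_nu_j\quad\text{in }B_{19/10}^+\cap\{x_1<-3\delta\}.\tag{4.4}$$

*Step 3: there are points $z^j\in\operatorname{int}Z(u_j)$ with $z^j\to0$.* Otherwise, by Lemma 2.4(a), there is $\rho\in(0,1)$ such that $F_j(D^2u_j)=1$ in $B_\rho^+$ along a subsequence. Then
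$$v_j=\big(x_n/2-\partial_1u_j/M_j\big)^+,$$
extended by zero, is a uniformly bounded subsolution in $B_\rho$ that vanishes on $G_j$. The local maximum principle and (S3) give $v_j\le o(1)x_n$ in $B_{\rho/4}^+$. So $\partial_1u_j>0$ there, contradicting $0\in\overline{Z(u_j)}$.

*Step 4: propagation.* Starting at $z^j$, follow the field $(y',\mu_jx_n)$ for time $\tau$. By (4.2) with $e=-y'$ and Lemma 2.4(b), the endpoint $\hat z^j$ lies in $\operatorname{int}Z(u_j)$. Also $\hat z^j\to(\tau y',0)$, and $\tau y_1\le-4\delta$.

From $\hat z^j$, follow the field $(-e,\gamma M_j+\mu_jx_n)$ for time $1-\tau$, where $|e+y'|\le\delta$. Along this curve $x_1$ decreases and $|x'|\le11/10+o(1)$. The height increases to a value $h_j$ that does not depend on $e$, and
$$(1-\tau)\gamma M_j\le h_j\le\exp(1/10)\,\gamma M_j+o(1)\le\tfrac65M_j/k+o(1).$$
Since $M_j\le k$, the curve stays in the region of (4.4). By Lemma 2.4(b), its endpoint lies in $Z(u_j)$.

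As $e$ varies, the endpoints fill a horizontal disc of radius $(1-\tau)\delta$ at height $h_j$, and the horizontal position of its centre tends to $y'$. Take $s=(1-\tau)\delta/2$.

On this disc $\psi_j=h_j/M_j\ge\beta$. Applying (S3) to $(\beta-\psi_j)^+$ in $(y',h_j)+B_s^+$ gives (4.1). ∎

**Proposition 4.2.** *Let $u$ be a solution in $B_1^+$ with $|u|\le N$ and $0\in\overline Z$. With constants depending only on $n,\lambda,\Lambda,N$,*
$$M(r)\le M(4r)-cM(4r)^2\quad(r\le\tfrac18),\qquad M(r)\le C\omega(r)\quad(r\le\tfrac12).$$

*Proof.* Suppose that for each $j$ the first inequality fails with $c=1/j$, for some operator, solution and radius. After rescaling and an orthogonal change of $x'$, we get a sequence satisfying (H) with $\inf_{B_1^+}\psi_j/x_n<1/j$.

By (S4), $\psi_j/x_n\to0$ in measure in $B_3^+$. Since $M_j\le L$, it follows that $\partial_1u_j/(M_jx_n)\to1$ in measure. Apply Lemma 4.1 with $k=L$, $y'=-e_1/2$ and $\beta=1/(4L)$. By (4.1), $\psi_j\ge\beta/2$ on a subset of $B_3^+$ of fixed positive measure. This is a contradiction.

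The first inequality gives $1/M(r)\ge1/M(4r)+c$ whenever $M(r)>0$. Iteration and the monotonicity of $M$ give the second. ∎

Next we bound the height of $Z$ in terms of $M$.

**Lemma 4.3.** *Under the hypotheses of Theorem 1, for each $\varepsilon>0$ there is $r_\varepsilon>0$, depending only on $\varepsilon,n,\lambda,\Lambda,N$, such that*
$$\kappa z_n\le(1+\varepsilon)M(2|z|)\,|z'|\qquad\text{for }z\in Z\cap B_{r_\varepsilon}.$$

*Proof.* Suppose this fails for solutions $u_j$ at points $z^j\to0$. Let $d_j=z_n^j$ and assume $\kappa_j\to\kappa$.

For any $r_j\to0$, Proposition 4.2 lets us apply Lemma 2.5 to $(u_j)_{r_j}$. Any limit $h$ is convex with $h'(0)=0$, and $h(t)\ge c_1t^2$ by Lemma 2.3. So $h'>0$ on $(0,\infty)$, and
$$(u_j)_{r_j}\to\tfrac\kappa2x_n^2\quad\text{in }C^1\text{ on bounded sets}.\tag{4.5}$$
Taking $r_j=|z^j|$ shows that $d_j/|z^j|\to0$.

By (2.1), $|q_j((z^j)')|\le Ld_j$. So Lemma 2.5 also applies to $d_j^{-2}u_j\big(((z^j)',0)+d_jx\big)$. Its limit $h$ has $h'(1)=0$. Hence $h(1)\le0$, and $h(t)\le\kappa(t-1)^2/2$ for $t\ge1$.

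Fix $t>1$. For large $j$, the segment from $(0,td_j)$ to $((z^j)',td_j)$ lies in $B_{2|z^j|}$. Integrating $\nabla'u_j$ along it, and using that the assertion fails, we get
$$u_j(0,td_j)-u_j((z^j)',td_j)\le\frac{\kappa_j\,t\,d_j^2}{1+\varepsilon}.$$
Divide by $d_j^2$ and use (4.5) with $r_j=d_j$. In the limit, $t-\frac12\le t/(1+\varepsilon)$. This is false for large $t$. ∎

*Proof of Theorem 1.* By (2.1) it suffices to treat small $|x|$. Proposition 4.2 and Lemma 4.3 give (1.3) and the first estimate in (1.4).

For the second, let $r=|x|$. Choose $m=C\omega(r)\le1$ such that $M(4r)\le m$ and $Z\cap B_{4r}\subset\{x_n<d\}$, where $d=mr$. Then $v=u-\kappa x_n^2/2$ is a sub- and supersolution in $B_{4r}\cap\{x_n>d\}$. Put
$$h(t)=v(0,t),\qquad p(s)=\frac{h(d+s)-h(d)}s.$$
By (2.1), $|h(t)|\le Ct^2$. So $|p(s)|\le Cd$ for $d/2\le s\le d$.

For $d\le s\le r$, apply Lemma 2.1 on $\overline{B_s'}\times[d,d+s]$ with $f=0$ and $\sigma=2ms^2$. It gives $|p(s)-p(s/2)|\le Cms$. Summing over dyadic scales, $|p(s)|\le Cd$ on $[d/2,r]$.

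Together with $|h(t)|\le Ct^2$ for $t\le2d$, this gives $|h(t)|\le Cdt$ for all $t\le r$. Finally, $|v(x)-h(x_n)|\le mrx_n=dx_n$. ∎

## 5. Proof of Theorem 2

Choose a linear map $T$ with $TaT^T=I$ and $(Tx)_n=x_n/\sqrt{a_{nn}}$. Then $|Tx|^2=x\cdot a^{-1}x$. After the change of variables $x\mapsto Tx$ and a dilation, we may assume $DF(\kappa E)=I$, with new values of $\lambda,\Lambda,\kappa$.

By Lemma 4.3, $M(r)>0$ for all $r$, and it suffices to prove
$$\limsup_{r\to0}M(r)\log(1/r)\le\pi\kappa.\tag{5.1}$$
We claim that there is $C_*$ such that, for every $\rho\in(0,1/6)$,
$$\liminf_{r\to0}\frac{M(4r)-M(\rho r)}{M(4r)^2}\ge\ell_\rho:=\frac{\log(1/\rho)}{\pi\kappa}-C_*.\tag{5.2}$$
Given the claim, $1/M(\rho r)-1/M(4r)\ge\ell_\rho-1$ for small $r$. Iteration yields
$$\liminf_{r\to0}\frac1{M(r)\log(1/r)}\ge\frac{\ell_\rho-1}{\log(4/\rho)},$$
and (5.1) follows as $\rho\to0$.

To prove (5.2), take $r_j\to0$ along which the quotient has a finite limit $\ell$. Let $u_j=u_{r_j}$ and $M_j=M(4r_j)\to0$. After orthogonal changes of $x'$, which preserve $DF(\kappa E)=I$, the sequence satisfies (H) and
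$$\inf_{B_\rho^+}\psi_j/x_n\le\ell+o(1).\tag{5.3}$$
By (S4), $|\{\psi_j\ge tx_n\}\cap B_3^+|\to0$ as $t\to\infty$, uniformly in $j$. Since $M_j\to0$, it follows that $\partial_1u_j/(M_jx_n)\to1$ in measure.

*The limit of $\psi_j$ is harmonic.* By Theorem 1 and (S1), $u_j\to\kappa x_n^2/2$ in $C^1(\overline{B_3^+})$, and each compact subset of $B_3^+$ misses $Z(u_j)$ for large $j$. By the Evans–Krylov theorem [CC, Chapter 6], the convergence also holds in $C^2_{\rm loc}(B_3^+)$. Hence the nonnegative functions
$$\varphi_j=(M_jx_n-\partial_1u_j)/M_j^2$$
solve linear equations whose coefficients $DF_j(D^2u_j)$ tend to $I$ locally uniformly.

They coincide with $\psi_j$ outside sets of vanishing measure. By Harnack's inequality they are therefore locally uniformly bounded. In particular $\partial_1u_j>0$ and $\varphi_j=\psi_j$ on each compact set, for large $j$. A subsequence of $\psi_j$ thus converges locally uniformly in $B_3^+$ to a harmonic function $\psi\ge0$.

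*Boundary values.* Lemma 4.1 applies with every $k>\kappa$, after discarding finitely many terms, and now $h_j\to0$. Pass to the limit in (4.1), and then let $\beta\uparrow|y_1|/k$ and $k\downarrow\kappa$. This gives
$$\liminf_{x\to(y',0)}\psi(x)\ge\frac{\max(-y_1,0)}\kappa\qquad(|y'|<1).$$
With $\zeta=x_1+ix_n$ and $\arg\zeta\in[0,\pi]$, let
$$H(x)=\frac{\operatorname{Im}(-\zeta\log\zeta)}{\pi\kappa}=\frac{x_n\log(1/|\zeta|)-x_1\arg\zeta}{\pi\kappa}\ \ge\ \frac{x_n\big(\log(1/|x|)-1\big)}{\pi\kappa}.\tag{5.4}$$
This function is bounded and harmonic in $B_1^+$, and equals $\max(-x_1,0)/\kappa$ on $B_1'$. By (S3), $(H-\psi)^+\le Cx_n$ in $B_{1/2}^+$. So $\psi\ge\ell_\rho x_n$ in $B_{3\rho}^+$, for a suitable $C_*=C_*(n,\kappa)$.

The subsolutions $(\ell_\rho x_n-\psi_j)^+$ vanish on the flat boundary. They tend to $0$ uniformly in $B_{2\rho}^+$, because $\psi_j\ge0$ and $\psi_j\to\psi$ locally uniformly. By (S3), $\psi_j\ge(\ell_\rho-o(1))x_n$ in $B_\rho^+$. Comparison with (5.3) gives $\ell\ge\ell_\rho$. ∎

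## 6. Proof of Theorem 3

As in [SU] and [I1], we examine each free boundary point at the scale of its height.

Let $\Sigma=B_1^+\setminus\Omega\subset Z$. For small $r_1$ and $|x'|<r_1$, define
$$g(x')=\sup\{t\in(0,r_1]:(x',t)\in\Sigma\},\qquad\sup\emptyset=0.$$
This function is upper semicontinuous, and $g(x')\le|x'|$ by (1.3). Fix $z'$ with $d=g(z')>0$. Then $(z',d)\in\Gamma$. Put
$$\tilde u(x)=d^{-2}u\big((z',0)+dx\big).$$

*Step 1: flatness.* Given $\varepsilon>0$, if $r_1$ is small enough in terms of $\varepsilon,n,\lambda,\Lambda,N$, then
$$\big\|\tilde u-\tfrac\kappa2(x_n-1)_+^2\big\|_{C^1(B_{10}^+)}\le\varepsilon.\tag{6.1}$$
Indeed, along any sequence with $r_1\to0$, Lemma 2.5 applies as in the proof of Lemma 4.3. The limit $h$ is convex, with $h(0)=0$ and $h'(1)=0$. Also $h(1)\ge0$, because $u\ge0$ on $\Sigma$. So $h=0$ on $[0,1]$.

Lemma 2.3, applied at noncritical points tending to $e_n$, gives $h(1+r)\ge c_1r^2$ for $r<1$. Hence $h'>0$ on $(1,\infty)$ and $h=\kappa(t-1)_+^2/2$. This proves (6.1). From now on $\varepsilon$ is a small universal constant.

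*Step 2: $\tilde u=0$ in $Q=B_8'\times(0,3/4)$.* Take $2\varepsilon<c_1/64$. By (6.1) and Lemma 2.3 with $r=1/8$, the gradient of $\tilde u$ vanishes at every point of $Q$ where $x_n>1/8$ or $\tilde u\ge0$.

Looking along vertical segments, we see that $\tilde u\le0$ in $Q$. Also, $\tilde u$ is constant on $Q\cap\{x_n>1/8\}$. This set cannot meet the rescaled $\Omega$, so the constant is nonnegative, and hence zero. The strong maximum principle gives $\tilde u=0$ in $Q$.

In particular $(z',0)\in\overline Z$. Proposition 4.2, centred at this point, gives
$$|\nabla'\tilde u|\le m:=C\omega(d)\quad\text{in }B_{10}^+.$$

*Step 3: a Lipschitz graph.* Let $x^0\in B_4'\times(1/2,4)$, and let $e$ be tangential with $|e|\le\varepsilon/m$. The function
$$w=(x_n-x_n^0-1)\partial_n\tilde u+A|\nabla'\tilde u|^2-\partial_e\tilde u$$
has the form (3.1). By (6.1), $w\le\frac54\varepsilon+A\varepsilon^2+\varepsilon\le c_2/16$ in $B_{1/4}(x^0)$. Lemma 3.2(a) gives $w(x^0)\le0$, so $\partial_n\tilde u+\partial_e\tilde u\ge0$ at $x^0$. Together with Step 2, this shows
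$$|\nabla'\tilde u|\le(m/\varepsilon)\,\partial_n\tilde u\quad\text{in }B_4'\times(0,4).$$
Decrease $r_1$ so that $m/\varepsilon\le1/10$. In this cylinder $\tilde u\ge0$ and $\{\tilde u>0\}=\{x_n>\tilde g(x')\}$, where $\tilde g$ is $(m/\varepsilon)$-Lipschitz and $3/4\le\tilde g\le2$.

By Lemma 2.4(b) with $V=-e_n$, the set $Z(\tilde u)$ has no interior point above this graph. So $F(D^2\tilde u)=1$ above the graph by Lemma 2.4(a), and $\partial_n\tilde u>0$ there by the strong maximum principle. On the other hand, an open set where $F(D^2\tilde u)=1$ cannot meet $\{x_n\le\tilde g\}$. Thus the rescaled $\Omega$ equals $\{x_n>\tilde g\}$ in the cylinder.

In particular, the vertical segment below $(z',d)$ lies in $\Sigma$. Since $z'$ was arbitrary, $\Omega=\{x_n>g(x')\}$ in $B_{r_1}'\times(0,r_1)$. For $|z'|<r_1/5$, the function $\tilde g$ is the rescaling of $g$.

*Step 4: $\tilde g$ is $C^{1,\alpha}$.* Let $y$ lie on the graph of $\tilde g$, with $|y'|\le2$. For $r\le1/8$ put $v(x)=\tilde u(y+rx)/r^2$ and $\delta(x)=\operatorname{dist}(x,\{v=0\})$. Since $v\ge0$ in $B_4$, Harnack's inequality and (S1) give $|\nabla v|\le C\delta$ in $B_1$.

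Fix $i<n$. Suppose $b_1\partial_nv\le\partial_iv\le b_2\partial_nv$ in $B_1$, with $b_1<b_2$. The nonnegative directional derivatives
$$\frac{\partial_iv-b_1\partial_nv}{b_2-b_1},\qquad\frac{b_2\partial_nv-\partial_iv}{b_2-b_1}$$
sum to $\partial_nv$. So one of them, call it $f$, is at least $\frac12\partial_nv$ at $e_n/2$. Harnack's inequality, applied to $f$ and to $\partial_nv$ above the Lipschitz graph, gives for each $\eta>0$
$$f\ge c(\eta)\,\partial_nv\quad\text{in }B_{3/4}\cap\{\delta\ge\eta\}.$$

For $x^0\in B_{1/2}$, consider in $B_{1/4}(x^0)$ the function
$$w=(x_n-x_n^0+1)\partial_nv+A|\nabla'v|^2-Kf\ \le\ C\partial_nv-Kf.$$
Choose a universal $\eta$ so that $C\partial_nv\le c_2/16$ where $\delta<\eta$. Then choose a universal $K>1$ so that $w\le0$ where $\delta\ge\eta$. Lemma 3.2(a) applies, since the ball misses the fixed boundary and a vertical translation only changes $\xi$ in (3.1). It gives $Kf\ge\partial_nv$ at $x^0$.

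So in $B_{1/2}$ the interval $[b_1,b_2]$ can be shortened by the factor $1-1/K$. Start from $[-1,1]$ and iterate. On $B_r(y)\cap\{\tilde u>0\}$, the ratio $\partial_i\tilde u/\partial_n\tilde u$ then lies in an interval of length $Cr^\alpha$. The same interval contains $-\partial_i\tilde g$ almost everywhere in $B'_{r/2}(y')$. Hence $\tilde g$ has a universal $C^{1,\alpha}$ bound on $\overline{B_1'}$.

*Step 5: conclusion.* Let $r_0=r_1/10$. For $z'\in B_{r_0}'$ with $d=g(z')>0$, we have shown that
$$|\nabla g(z')|\le C\omega(d),\qquad|\nabla g(y')-\nabla g(z')|\le C\big(|y'-z'|/d\big)^\alpha\quad\text{if }|y'-z'|\le d.\tag{6.2}$$
The function $g$ is continuous at its zeros, by upper semicontinuity. On the open set $\{g>0\}$ it is $C^1$ with $|\nabla g|\le1/10$. So $g$ is Lipschitz. The first bound in (6.2) then shows that $g\in C^1$, with $\nabla g=0$ on $\{g=0\}$.

Let $\rho=|y'-z'|$, and assume $g(z')\ge g(y')$. If $g(z')\ge\sqrt\rho$, the second bound in (6.2) gives
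$$|\nabla g(y')-\nabla g(z')|\le C\rho^{\alpha/2}\le C\omega(\rho).$$
Otherwise both gradients have size at most $C\omega(\sqrt\rho)=2C\omega(\rho)$. ∎

## 7. Proof of Theorem 4

It suffices to take $n=2$. In higher dimensions, restrict $F$ to matrices acting on the $(x_1,x_n)$-plane and extend the solution independently of the other variables.

### (a) The Laplacian

We use the classical hodograph method, and claim no novelty for this construction.

Let $\Phi(\zeta)=-\frac1\pi\zeta\log\zeta$ on the half-disc $D=\{|\zeta|<1/10,\ \operatorname{Im}\zeta>0\}$. Since $\operatorname{Re}\Phi'\ge c>0$ and $D$ is convex, $\Phi$ is injective on $\overline D$ and has a Lipschitz inverse $\zeta(x)$, where $x=x_1+ix_2$.

By (5.4), $\operatorname{Im}\Phi>0$ in $D$. Small positive reals are mapped to positive reals, and
$$\Phi(-t)=-\tfrac t\pi\log(1/t)+it\qquad(t>0).$$
So near the origin $\Phi(D)$ coincides with
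$$\Omega=\{x_2>0,\ x_1>-\tfrac1\pi x_2\log(1/x_2)\}.$$
Define $u$ there by $u(0)=0$ and
$$\nabla u=(\operatorname{Im}\zeta,\ x_2+\operatorname{Re}\zeta).$$
By the Cauchy–Riemann equations, this field is curl-free and has divergence $1$. It vanishes on the curved boundary, and its first component vanishes on the positive $x_1$-axis. So $u=0$ on both. Also $\partial_1u>0$ in $\Omega$, and hence $u>0$ there.

Extended by zero to a small half-disc, $u$ is the required $C^{1,1}$ solution of $\Delta u=\chi_{\{u>0\}}$.

### (b) General operators

*Construction.* Let $P(t)=\kappa t^2/2+t$. Let $\theta$ be continuous and nondecreasing, with $\theta=0$ on $(-\infty,-1]$ and $\theta=1$ on $[1,\infty)$. In $Q=(-2R,2R)\times(0,1)$, solve
$$\min\{1-F(D^2u),\,u\}=0,\qquad u=\theta(x_1)P(x_2)\ \text{ on }\partial Q,$$
by Perron's method [CIL]. Then $u\ge0$ satisfies (1.2), and $\Omega=\{u>0\}$ is admissible. Comparison gives $0\le u\le P(x_2)$. Comparison with horizontal translates then gives $\partial_1u\ge0$.

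Take $R$ large. If $x^0\in Q$ and $|x_1^0+R|\le1$, comparison in $Q\cap\{x_1<-1\}$ gives $u\le c_1|x-x^0|^2$. So $u$ vanishes near $(-R,0)$. Comparison in $Q\cap\{x_1>1\}$ gives
$$u\ge\frac{\kappa+1}2x_2^2+\frac{x_2}2-\frac\lambda{2\Lambda}(x_1-R)^2,$$
so $q(R)\ge1/2$.

Let $t^*\le R$ be the supremum of those $t$ for which $u$ vanishes near $(t,0)$, and move $(t^*,0)$ to the origin. Then $0\in\overline\Gamma$ and Theorem 3 applies. The function $g$ is nonincreasing, positive for $x_1<0$, and zero for $x_1\ge0$.

*Lower bound.* For small $r$, put $d(r)=g(-4r)$, which is positive and $o(r)$. Put
$$m(r)=\inf\Big\{\frac{\partial_1u(x)}{x_2-d(r)}:\ |x_1|<r,\ d(r)<x_2<r\Big\}.$$
We claim that
$$c\,m(r)\le\frac{d(r)}r\le C\,m(r),\qquad m(r/2)\ge m(r)\Big(1-C\frac{d(r)}r\Big).\tag{7.1}$$

For the first inequality, integrate $\partial_1u$ along $\{x_2=2d(r),\ -r<x_1<0\}$. This gives $m(r)\,d(r)\,r\le u(0,2d(r))\le Cd(r)^2$.

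For the second, we use the chain
$$\frac{d(r)}r\le CM(10r)\le\frac Cr\sup_{B_{20r}^+}\partial_1u\le\frac Cr\,\partial_1u(re_2)\le Cm(r).$$
Its first two steps are Lemma 4.3 and (S3). Its last step is Harnack's inequality and Hopf's barrier in $(-4r,4r)\times(d(r),4r)\subset\Omega$.

The third step is the Carleson estimate, which we prove as in [DS]. Harnack chains give, for a universal $p>0$,
$$\partial_1u(x)\le C\Big(\frac r{x_2-g(x_1)}\Big)^p\partial_1u(re_2)\quad\text{in }B_{40r}\cap\Omega.$$
Now apply the local maximum principle with exponent $1/(2p)$ to the subsolution $\partial_1u$, extended by zero.

For the last inequality in (7.1), consider $m(r)\big(x_2-d(r/2)\big)-\partial_1u$ in $(-r,r)\times(d(r/2),r)\subset\Omega$. It is a subsolution, nonpositive on the bottom side, and at most $m(r)d(r)$. The inequality follows from (S3).

Finally, fix a small $r_*$ and let $m_k=m(2^{-k}r_*)$. By (7.1), $m_k>0$, $m_k\to0$, and $m_{k+1}\ge m_k(1-Cm_k)$. So $1/m_{k+1}\le1/m_k+2C$ for large $k$, and therefore $m_k\ge c/k$. By (7.1) and the monotonicity of $g$, we conclude that $g(-t)\ge c\,t\,\omega(t)$ for all small $t>0$. ∎
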